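\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\jo}{\langle\omega\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{The spectral gap of two weakly coupled Sachdev--Ye--Kitaev models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maldacena and Qi predicted that two Sachdev--Ye--Kitaev models with $q$-body interactions, joined by a weak coupling $\mu$, form a traversable wormhole with energy gap of order $\mu^{q/(2q-2)}$. For every even $q\ge4$ we prove that the zero-temperature Schwinger--Dyson equation has such wormhole solutions, and that all of them obey this law, with an exact constant.
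\end{abstract}
\keywords{SYK model; Schwinger--Dyson equation; Pick functions; spectral gap; sum rules}
\maketitle

\section{Introduction}

The Sachdev--Ye--Kitaev (SYK) model \cite{SY,KS,MS} is a random Hamiltonian for $N$ Majorana fermions that interact in groups of $q$, where $q\geq4$ is even. Maldacena and Qi \cite{MQ} take two copies with the same disorder and add the term $i\mu\sum_j\psi^L_j\psi^R_j$. The large $N$ theory is governed by a Schwinger--Dyson equation. At zero temperature, and with the interaction strength set to $1$, this equation may be phrased as follows. Put
\[
n=q-1,\qquad \Delta=1/q,\qquad c=1-2\Delta\in[\tfrac12,1).
\]
To a finite positive measure $\rho$ on $\R\setminus\{0\}$ attach $g(z)=\int\rho(dE)/(E-z)$ and
\[
A(\tau)=\frac{\sgn\tau}2\int e^{-|E\tau|}\rho(dE),\qquad
B(\tau)=\frac12\int \sgn(E)\,e^{-|E\tau|}\rho(dE).
\]
With $\hat u(z)=\int_\R e^{z\tau}u(\tau)\,d\tau$ and $G=A+B$, we have $g=\hat G$. The self-energy $\Sigma=A^n-B^n$ arises in the same way from a measure $\nu$, namely $2^{1-n}$ times the image of $\rho^{\otimes n}$ under $(E_j)\mapsto-\prod_j\sgn E_j\cdot\sum_j|E_j|$. Let $\sigma(z)=\int\nu(dE)/(E-z)$. The equation is
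\begin{equation}\label{SD}
1/g(z)=\mu-z-\sigma(z),\qquad \Im z>0 .
\end{equation}
Here $A$ and $iB$ are the left-left and left-right correlators; for $q=4$ compare \cite[Eq.~(4)]{PLF}. The \emph{gap} of a solution is $m=\operatorname{dist}(0,\operatorname{supp}\rho)$.

Without the self-energy the gap would be $\mu$. The central prediction of \cite{MQ} is that for small $\mu$ the interaction raises it to order $\mu^{q/(2q-2)}$, and that on this scale the correlators are those between the two boundaries of global $\mathrm{AdS}_2$. This is why the model is regarded as a traversable wormhole. The derivation replaces the model by an effective Schwarzian action. It is supported by a solution to leading order in $1/q$ \cite{MQ} and by numerical work \cite{MQ,MM,PLF}. For fixed $q\ge4$, the coefficient of that action is itself found numerically \cite{MS}. On the mathematical side, recent work \cite{GPSZ,He} identifies the free energy of a single SYK model at positive temperature. We know of no proof, for any $q\geq 4$, that the wormhole solution exists or that its gap has the predicted order.

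We prove both statements. Two features make the problem singular. The term $z$ in \eqref{SD} disappears in the scaling limit, although it is this term that fixes the gap. Moreover, the limiting equation is dilation invariant, so that its linearisation has a kernel. We deal with the first feature through an exact sum rule, and with the second by treating $\mu$ as an unknown in a fixed point argument among Pick functions.

Section \ref{s2} states the results. Sections \ref{s3} and \ref{s4} describe the two objects that are to be glued together, which are the uncoupled solution and the conformal wormhole. The remaining proofs occupy Section \ref{s5}. Implied constants depend only on $q$ and on the number of derivatives taken, and $\jo=1+|\omega|$.

\section{Wormhole solutions and their spectral gap}\label{s2}

Define $\kappa>0$ by $\kappa^q=c\tan(\pi\Delta)/(2\pi)$. The $\mathrm{AdS}_2$ correlators of \cite{MQ} are
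\[
A_*(\tau)=\frac{\kappa\,\sgn\tau}{|2\sinh(\tau/2)|^{2\Delta}},\qquad
B_*(\tau)=\frac{\kappa}{(2\cosh(\tau/2))^{2\Delta}} .
\]
For a solution with gap $m>0$ we always write $\lambda=qm$. A family of such solutions, indexed by $\mu\downarrow0$, is a \emph{wormhole family} if $\lambda\to0$ and
\begin{align*}
\lambda^{-2\Delta}A(\tau/\lambda)&\to A_*(\tau)\quad\text{for each }\tau\ne0,\\
\lambda^{-2\Delta}B(\tau/\lambda)&\to B_*(\tau)\quad\text{uniformly on }\R .
\end{align*}

For $\mu=0$, equation \eqref{SD} has exactly one even solution $\rho_0$, by Proposition \ref{single} below. Write $g_0(i\omega)=ia(\omega)$ and set
\begin{equation}\label{alpha}
y(\omega)=-\frac{\omega a'(\omega)}{a(\omega)},\qquad
\alpha=\frac1{24\pi}\int_0^\infty(y-c)^2(2y+c)\,\frac{d\omega}{\omega^2}.
\end{equation}

\begin{theorem}\label{main}
Let $q\ge4$ be even. Then $0<\alpha<\infty$, and the following hold.

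{\rm(a)} There is a wormhole family defined for all sufficiently small $\mu>0$.

{\rm(b)} Every wormhole family satisfies
\[
m\sim\Delta\Big(\frac{\Delta\,\kappa\,\mu}{2^{2\Delta}\alpha}\Big)^{q/(2q-2)},\qquad\mu\downarrow0 .
\]

{\rm(c)} In every wormhole family $\rho$ has discrete support, and the measures $\lambda^{-2\Delta}\rho(\lambda\,dE)$ converge vaguely to the conformal tower
\[
2\kappa\sum_{j\ge0}\frac{(2\Delta)_j}{j!}\,\delta_{(-1)^j(\Delta+j)},
\]
where $(x)_j=x(x+1)\cdots(x+j-1)$.
\end{theorem}

Some comments are in order. First, (b) is the formula of Maldacena and Qi, with $\alpha$ in the place of the Schwarzian coefficient $\alpha_S/\mathcal J$. For $q=4$ it is the law $m\asymp\mu^{2/3}$; compare \cite[Eq.~(32)]{MM} at zero temperature. Second, we have not met the expression \eqref{alpha} in the literature. As a check, in the excluded case $q=2$ one has $y=\omega/\sqrt{\omega^2+4}$, and \eqref{alpha} returns the known value $1/(24\pi)$ \cite{MS}. Third, the theorem concerns equation \eqref{SD}. We do not derive that equation from the finite $N$ Hamiltonian, and we do not exclude further solutions that are not of wormhole type.

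The constant in (b) comes from an identity that holds at every coupling. Its proof is in the spirit of the Luttinger--Ward relations for the complex SYK model \cite{GPS,GKST}.

\begin{theorem}\label{sumrule}
Let $\mu\in\R$ and let $\rho$ solve \eqref{SD} with gap $m>0$. Put $g_+(z)=g(z)$ and $g_-(z)=-g(-z)$, and let $\theta_\pm(\omega)$ be the principal argument of $(m-z)g_\pm(z)$ at $z=\lambda/2+i\omega$. Then
\[
2\pi m\mu B(0)=\sum_\pm\int_0^\infty\Big[\omega(\theta_\pm-\sin\theta_\pm\cos\theta_\pm)+\frac{c\lambda}2\sin^2\theta_\pm\Big]d\omega .
\]
\end{theorem}

\section{The uncoupled model}\label{s3}

The transform of $\sgn(\tau)|\tau|^{-p}$ at $z=i\omega$, $\omega>0$, is $iC(p)\omega^{p-1}$, where
\[
C(p)=2^{1-p}\sqrt\pi\,\frac{\Gamma(1-p/2)}{\Gamma((1+p)/2)},\qquad 0<\Re p<2 .
\]
Odd singularities are always understood as principal values. Let $A_\infty(\tau)=\kappa\sgn(\tau)|\tau|^{-2\Delta}$, and let $ia_\infty$ and $is_\infty$ be the transforms of $A_\infty$ and $A_\infty^n$. Thus $a_\infty$ is a multiple of $\omega^{-c}$, and the choice of $\kappa$ gives $a_\infty s_\infty=1$. It is a standard prediction \cite{SY,MS} that this power law describes the correlator $A_0$ of $\rho_0$ at large times. We need a proof with a rate.

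\begin{proposition}\label{single}
For $\mu=0$, equation \eqref{SD} has exactly one even solution. It satisfies $0<y\le1$ and $1/a\asymp\omega^c+\omega$. For every $j\ge0$, the functions $f=A_0/A_\infty-1$ and $k=a/a_\infty-1$ on $(0,\infty)$ obey
\[
|(\tau\partial_\tau)^jf|\lesssim\min(1,\tau^{-3/4}),\qquad
|(\omega\partial_\omega)^jk|\lesssim\min(1,\omega^{3/4}).
\]
\end{proposition}

In particular
\begin{equation}\label{w}
w:=y-c=-\omega k'/(1+k)=O(\min(1,\omega^{3/4})),
\end{equation}
so $\alpha$ is finite. It is positive because $y>0$ and $y(\infty)=1\neq c$.

\section{The conformal wormhole}\label{s4}

Let $g_*$ be the transform of $G_*=A_*+B_*$, and $M_*$ that of $B_*^n-A_*^n$. Beta integrals give
\begin{align*}
g_*(z)&=\kappa\,\frac{\Gamma(\Delta+z)\Gamma(\Delta-z)}{\Gamma(2\Delta)}\Big(1+\frac{\sin\pi z}{\sin\pi\Delta}\Big),\\
M_*(z)&=\kappa^n\,\frac{\Gamma(1-\Delta+z)\Gamma(1-\Delta-z)}{\Gamma(2-2\Delta)}\Big(1-\frac{\sin\pi z}{\sin\pi\Delta}\Big).
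\end{align*}
By the reflection formula $g_*M_*=1$. The function $g_*$ is the Stieltjes transform of the measure in Theorem \ref{main}(c). The function $M_*$ is analytic in $|\Re z|<1-\Delta$, where its only zero is a simple one at $\Delta$. Moreover
\begin{equation}\label{real}
-(z\mp\Delta)g_*(z)>0\qquad\text{on the line }\Re z=\pm\tfrac12 .
\end{equation}
Write $g_*(i\omega)=b_*+ia_*$. Then $|g_*(i\omega)|\asymp\jo^{-c}$, while $b_*$ decays exponentially.

Subscripts $A$ and $B$ will denote odd and even parts. Let $q'=q/(q-1)$. We shall use the dual inequalities
\begin{equation}\label{hardy}
\begin{gathered}
\tn\phi:=\||\tau|^{-c}\phi_A\|_2+\|\phi_B\|_q\lesssim\|\jo^c\hat\phi(i\omega)\|_2,\\
\|\jo^{-c}\hat\psi(i\omega)\|_2\lesssim\||\tau|^c\psi_A\|_2+\|\psi_B\|_{q'} .
\end{gathered}
\end{equation}
For the odd part this is Hardy's inequality of order $c<3/2$ for radial functions on $\R^3$ \cite{Herbst}. The $L^q$ and $L^{q'}$ bounds are Sobolev's inequality and do not need parity.

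Put $V_A=nA_*^{n-1}$ and $V_B=nB_*^{n-1}$. Let $\mathcal H$ be the space of real functions with $\|\psi\|^2=\int(\psi_A^2/V_A+\psi_B^2/V_B)<\infty$. Write $\hat\psi(-i\omega)=p(\omega)-ir(\omega)$, so that $p$ is the cosine transform of $\psi_B$ and $r$ is the sine transform of $\psi_A$. Define
\[
\mathcal K(\psi)=-\frac1{2\pi}\int\Re\big[g_*(i\omega)^2(p-ir)^2\big]d\omega,\qquad
\ell(\psi)=\frac1{2\pi}\int\Re\big[g_*(i\omega)^2(p-ir)\big]d\omega .
\]
The form $\mathcal K$ is the ladder kernel of \cite{MS} in the present geometry. It is bounded on $\mathcal H$ by \eqref{hardy}. The functional $\ell$ is also bounded, its integrand being $(b_*^2-a_*^2)p+2a_*b_*r$.

\begin{proposition}\label{stable}
There is $\vartheta\in(0,1)$ such that $\mathcal K(\psi)-\ell(\psi)^2\le\vartheta\|\psi\|^2$ on $\mathcal H$.
\end{proposition}

\begin{proof}
The integrand of $2\pi\mathcal K$ satisfies
\begin{equation}\label{pt}
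(a_*p-b_*r)^2-(b_*p+a_*r)^2\le\tfrac{13}8|g_*|^2p^2+\tfrac54b_*^2r^2 .
\end{equation}
Indeed, the determinant condition for this inequality reduces to $20a_*^4-39a_*^2b_*^2+21b_*^4\ge0$.

Let $x=\tanh(\tau/2)$ and $v=(2\cosh(\tau/2))^{-2\delta}$. We have $(vx^j)'=-(\delta+\frac j2)vx^{j+1}+\frac j2vx^{j-1}$. Hence the transform of $vx^j$ is $\hat v(z)$ times a polynomial with leading term $(2z)^j/(2\delta)_j$. The real part of $M_*=1/g_*$ shows that the Fourier multiplier $|g_*|^2$ maps $B_*^n$ to $B_*$. So the self-adjoint operator on $\mathcal H$ with form $\frac1{2\pi}\int|g_*|^2p^2$ acts triangularly on the functions $B_*^nx^j$, $j$ even, with diagonal entries $n(2\Delta)_j/(2-2\Delta)_j$. These functions span a dense subspace of the even part of $\mathcal H$, because $B_*^q\,d\tau$ is a multiple of $dx$. On the orthogonal complement of $B_*^n$ the form is therefore at most $\frac{1+2\Delta}{3-2\Delta}\|\psi_B\|^2\le\frac35\|\psi_B\|^2$.

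Next, $r^2\le\omega^2\|\psi_A\|^2\int\tau^2V_A$. Thus $\frac1{2\pi}\int b_*^2r^2$ is at most $\|\psi_A\|^2$ times
\[
\int_\R\tau^2V_A\int_\R(B_*')^2=(1-\Delta)\kappa^q\cdot\frac{\Gamma(1+2\Delta)^2}{\Gamma(2+4\Delta)}\int_\R\frac{\tau^2\,d\tau}{|2\sinh(\tau/2)|^{2-4\Delta}} .
\]
The factor after the dot is log-convex in $\Delta$. It equals $4\zeta(2)$ at $\Delta=0$ and takes the larger value $\frac72\pi\zeta(3)$ at $\Delta=\frac14$. Also $(1-\Delta)\kappa^q\le3/(16\pi)$: there is equality for $q=4$, and for $q\ge6$ use $\tan\pi\Delta\le2\sqrt3\Delta$. The product is at most $21\zeta(3)/32<0.79$. By \eqref{pt}, $\mathcal K\le0.99\|\cdot\|^2$ on a hyperplane.

Let $Z=(\tau\partial_\tau+2\Delta)G_*$ and $\psi_0=V_AZ_A+V_BZ_B\in\mathcal H$. The relation $g_*M_*=1$ is preserved by the dilations $G_*\mapsto e^{2\Delta s}G_*(e^s\cdot)$. Differentiating in $s$ gives $\hat Z(i\omega)=-g_*(i\omega)^2\hat\psi_0(-i\omega)$. Hence $\psi_0$ is an eigenvector of $\mathcal K$ with eigenvalue $1$, and
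\begin{equation}\label{ell0}
\ell(\psi_0)=-Z_B(0)=-2\Delta B_*(0)\neq0 .
\end{equation}
The hyperplane bound now forces $\mathcal K\le0.99\|\cdot\|^2$ on $\psi_0^\perp$. If $\psi^\perp$ is the projection of $\psi$ onto $\psi_0^\perp$, then
\[
\|\psi\|^2-\mathcal K(\psi)+\ell(\psi)^2\ge0.01\|\psi^\perp\|^2+\ell(\psi)^2\gtrsim\|\psi\|^2 .\qedhere
\]
\end{proof}

\section{Proofs of main results}\label{s5}

\subsection{Proof of Proposition \ref{single}}

For even $\rho$, the measure $\nu$ is $2^{1-n}$ times the symmetrised law of $\sum|E_j|$, which makes sense even if $\rho$ has an atom at $0$. The function $-1/(z+\sigma)$ is the Stieltjes transform of an even probability measure with second moment $2^{1-n}$. This defines a weakly continuous self-map of the even probability measures with second moment at most $1$. By Schauder's theorem it has a fixed point. Let $\rho_0$ be any fixed point and write $\sigma(i\omega)=is(\omega)$, so that $a(\omega+s)=1$.

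\emph{Step 1: monotonicity.} The formula $a=\int\omega(E^2+\omega^2)^{-1}\rho_0(dE)$ gives $|y|\le1$ and $|\omega^ja^{(j)}|\lesssim a$. Let $\varphi(x)=(1-x^2)/(1+x^2)^2$. For $x_j\ge0$ with sum $S$ we claim that
\[
\varphi(S)\le\frac1n\sum_{j=1}^n\varphi(x_j)\mathbf 1_{\{S-x_j\le1\}} .
\]
If all $x_j\le1$, this holds because $\varphi$ decreases on $[0,1]$ and changes sign only at $1$. If $x_1>1$, only the term $j=1$ can be nonzero. Since $(\log|\varphi|)'\ge-1$ on $(1,\infty)$ and $n>e$, the claim holds in this case too.

Take $x_j=|E_j|/\omega$ with $E_j$ independent of law $\rho_0$. Then $a'(\omega)$ and $s'(\omega)$ are negative multiples of $\mathbb E\varphi(x_1)$ and $\mathbb E\varphi(S)$. So $a'(\omega)\ge0$ would imply $s'(\omega)\ge0$, contradicting $a(\omega+s)=1$. Hence $y>0$.

\emph{Step 2: rough bounds.} Let $\mathcal N(\omega)=\rho_0[-\omega,\omega]$. We have $\Im g(i\omega)\gtrsim\mathcal N/\omega$ and $\Im\sigma(i\omega)\gtrsim\mathcal N^n/\omega$, and by \eqref{SD} their product is at most $1$. Therefore
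\begin{equation}\label{rough}
\mathcal N(\omega)\lesssim\omega^{2\Delta},\qquad|A(\tau)|\lesssim|\tau|^{-2\Delta},\qquad|g(i\omega)|\lesssim|\omega|^{-c}.
\end{equation}
This argument applies to every solution of \eqref{SD}, for every $\mu$. Here it excludes an atom at $0$. It also gives $\nu[-\omega,\omega]\lesssim\omega^{2-2\Delta}$, whence $s\lesssim\omega^c$ and $1/a\asymp\omega^c+\omega$.

Regard $f$, $k$, $F=(1+f)^n-1$ and $K=s/s_\infty-1$ as functions of $t=\log\tau=-\log\omega$. Both $1+f$ and $1+k$ are convolutions of one bounded function, a multiple of $e^{2\Delta t}\mathcal N(e^{-t})$, with probability densities of Schwartz class. The same holds for $1+F$ and $1+K$, with $\nu$ in place of $\rho_0$ and $1-\Delta$ in place of $\Delta$. So all four functions are bounded together with all their derivatives, and
\begin{equation}\label{means}
\int_0^L(f-k)\,dt=O(1),\qquad\int_0^L(F-K)\,dt=O(1)
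\end{equation}
uniformly in $L>0$. For some constant $C_0>0$, the equation reads
\begin{equation}\label{kK}
k+K=\frac{k^2}{1+k}-C_0e^{-2\Delta t}.
\end{equation}

\emph{Step 3: convergence.} Let $P(v)=\int_\R(1-\cos v\tau)A_0^q\,d\tau$. By \eqref{rough} and Fubini's theorem,
\begin{equation}\label{P1}
\pi\int_{e^{-L}}^1P(v)\frac{dv}{v^2}=\pi^2\kappa^q\int_0^L(1+f)(1+F)\,dt+O(1).
\end{equation}
Extend $a$ and $s$ as odd functions. Parseval's identity and $s=1/a-\omega$ give
\begin{align*}
2\pi P(v)&=\int_\R\Big[a(\omega)-\frac{a(\omega+v)+a(\omega-v)}2\Big]s(\omega)\,d\omega\\
&=\int_\R\Big[1-\frac{a(\omega+v)}{2a(\omega)}-\frac{a(\omega)}{2a(\omega+v)}\Big]d\omega .
\end{align*}
The term $-\omega$ contributes nothing, because $(1-\cos v\tau)A_0$ has derivative zero at $0$.

Write the smaller and the larger of $|\omega|$, $|\omega+v|$ as $e^{-t-u}$ and $e^{-t}$. Let $h=\log(a(e^{-t-u})/a(e^{-t}))\in[0,u]$. When $\omega$ and $\omega+v$ have equal, respectively opposite, signs, the last integrand times $v^{-2}d\omega\,dv$ becomes
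\[
\frac{1-\cosh h}{4\sinh^2(u/2)}\,dt\,du,\qquad\text{respectively}\qquad\frac{1+\cosh h}{4\cosh^2(u/2)}\,dt\,du .
\]
Each case occurs twice, and $t$ ranges over $[0,L]$ shifted by $\log(1\mp e^{-u})$. Both densities are bounded and both shifts are integrable in $u$. Hence the left side of \eqref{P1} equals
\[
\int_0^\infty\!\!\int_0^L\Big[\frac{1-\cosh h}{\sinh^2u}+\frac1{2\cosh^2(u/2)}\Big]dt\,du+O(1).
\]
Now $h-cu$ is the increment over $[t,t+u]$ of $\log(1+k)$, which is bounded for $t\ge0$. So $\int_0^L(h-cu)\,dt=O(u)$. Since $\cosh h\ge\cosh cu+(h-cu)\sinh cu$, the last display is at most
\[
L\Big(1-\int_0^\infty\frac{\cosh cu-1}{\sinh^2u}du\Big)+O(1)=L\,\frac{\pi c}2\cot\frac{\pi c}2+O(1)=\pi^2\kappa^qL+O(1).
\]
Thus $\int_0^L(f+F+fF)\,dt$ is bounded above. By \eqref{means} and \eqref{kK}, $\int_0^L(f+F)\,dt$ is bounded below. As $fF\ge f^2$, we get $f\in L^2(0,\infty)$, and so $f\to0$ as $t\to\infty$. Karamata's Tauberian theorem then gives the asymptotics of $\mathcal N$ at $0$, and hence $k\to0$.

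\emph{Step 4: the rate.} Let $D=-d/dt$. The convolution representations in Step 2 give $k=\Phi_1(D)f$ and $K=\Phi_2(D)F$, where
\[
\Phi_1(z)=\frac{C(2\Delta+z)}{C(2\Delta)},\qquad\Phi_2(z)=\frac{C(2-2\Delta+z)}{C(2-2\Delta)} .
\]
Therefore
\begin{equation}\label{lin}
(\Phi_1+n\Phi_2)(D)f=(k+K)-\Phi_2(D)(F-nf).
\end{equation}
With $\xi=z+\frac12$, the quotient $\Phi_1/\Phi_2$ is a positive multiple of
\[
\frac{\Gamma(\frac54-\Delta+\frac\xi2)\Gamma(\frac54-\Delta-\frac\xi2)}{\Gamma(\frac14+\Delta+\frac\xi2)\Gamma(\frac14+\Delta-\frac\xi2)}
=\text{const}\cdot\prod_{j\ge0}\frac{1-\xi^2/(\frac12+2\Delta+2j)^2}{1-\xi^2/(\frac52-2\Delta+2j)^2}.
\]
In the variable $-\xi^2$ the zeros and poles of this product are negative and interlace, beginning with a zero. Such a product is a Pick function \cite[\S27.2]{Levin}; this is the test applied to quotients of four gamma functions in \cite[Theorem 2.1]{KPV}. So $\Phi_1/\Phi_2$ is real only for real $\xi^2$, and is strictly monotone in $\xi^2<(\frac52-2\Delta)^2$. Since $C(p+1)/C(p)=\tan(\pi p/2)/p$, it equals $-n$ at $z=1$, which is the mode ``$h=2$'' of \cite{MS}. Hence $n+\Phi_1/\Phi_2$ has no zeros in $-2<\Re z<1$.

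It follows that $\Phi_1$, $1/(\Phi_1+n\Phi_2)$ and $\Phi_2/(\Phi_1+n\Phi_2)$ are analytic in $-\frac12\le\Re z\le\frac9{10}$. They grow at most polynomially there, by Stirling's formula. The second of them vanishes at $z=2\Delta$, where $\Phi_2$ has a pole, and $D-2\Delta$ annihilates the exponential in \eqref{kK}. Solving \eqref{lin}, we can therefore write $f$ and $k$ as finite sums of convolutions $\Upsilon*Q$ of the following kind. The kernel $\Upsilon(t)$ is $O(e^{-9t/10})$ for $t>0$ and $O(e^{t/2})$ for $t<0$. The function $Q$ is bounded, and for $t\ge0$ it is a combination of $F-nf$, $k^2/(1+k)$ and their derivatives.

Let $\beta(t)=\sup_{[t,\infty)}(|f|+|k|)$. By the Landau--Kolmogorov inequality, each derivative of $f$ and $k$ is $O(\beta(t)^{15/16})$. Thus $|Q|\lesssim\beta^{3/2}$ for $t\ge0$, and
\[
\beta(t)\lesssim e^{-9t/10}+\int_0^te^{-9(t-t')/10}\beta(t')^{3/2}dt'+\beta(t)^{3/2}.
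\]
As $\beta\to0$, Gronwall's lemma gives $\beta\lesssim e^{-4t/5}$. The stated bounds follow.

Finally, let $A_0$ and $\tilde A_0$ come from two even solutions. Their difference is now known to lie in $L^2$, so
\[
0\le2\pi\int(A_0-\tilde A_0)(A_0^n-\tilde A_0^n)\,d\tau=\int(a-\tilde a)(1/a-1/\tilde a)\,d\omega\le0 .
\]
Hence they coincide.\qed

\subsection{Proof of Theorem \ref{sumrule}}

The measure $\nu$ has no mass in $(-nm,nm)$, so $1/g$ is analytic and strictly decreasing on that interval. Hence $\operatorname{supp}\rho$ meets the interval in a single point, $m$ or $-m$. Reflecting $\rho$ changes the signs of $\mu$ and $B$ and exchanges $\theta_\pm$, so we may assume that the point is $m$. Note that $m<\lambda/2<nm$. By \eqref{SD}, $\rho$ is a probability measure with finite second moment. Put
\[
\mathcal E=\int|E|\,\rho(dE),\qquad\mathcal Q=\int_\R(A^q+B^q)\,d\tau,\qquad\Lambda=\int_\R\log|\omega g(i\omega)|\,d\omega .
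\]
Let $[\![\,\cdot\,]\!]$ denote $\frac1{2\pi}\int_{-\Omega}^\Omega d\omega$ along a line $z=x+i\omega$. We omit terms that vanish as $\Omega\to\infty$, and use repeatedly that $[\![(E-z)^{-1}]\!]\to\frac12\sgn(E-x)$ boundedly.

Take $x=0$. Parseval's identity gives $[\![g\sigma]\!]=-\mathcal Q$ and
\[
[\![zg'\sigma]\!]=\int(\tau G)'(A^n+B^n)\,d\tau=(1-\Delta)\mathcal Q .
\]
The spectral representation gives
\[
[\![(\mu-z)g-1]\!]=\mu B(0)-\mathcal E/2,\qquad[\![1+z(\mu-z)g']\!]=\mathcal E-\mu B(0).
\]
So \eqref{SD} yields $\mathcal Q=\mathcal E/2-\mu B(0)$. Integration by parts then gives
\begin{equation}\label{Lam}
\Lambda/2\pi=-[\![1+zg'/g]\!]=\Delta\mu B(0)-\tfrac12(1+\Delta)\mathcal E .
\end{equation}

Next take $x=\lambda/2$, so that $\bar z=\lambda-z$. The functions $g_\pm$ correspond to $G_\pm=A\pm B$ and $\Sigma_\pm=A^n\mp B^n$, and solve \eqref{SD} with coupling $\pm\mu$. With $U_\pm=(z-m)g_\pm+1$ and $\pi_\pm(z)=(z-m)(z-\lambda\pm\mu)$, we have
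\[
\frac{(z-m)g_\pm(z)}{g_\pm(\bar z)}=\pi_\pm(z)g_\pm(z)+\sigma_\pm(\bar z)-U_\pm(z)\sigma_\pm(\bar z).
\]
The pole at $m$ has been removed from $U_\pm$, which is therefore the transform of the pointwise expression $-(G_\pm'+mG_\pm)$ on our line. Consequently
\[
-\sum_\pm[\![U_\pm(z)\sigma_\pm(\bar z)]\!]=\frac2q\int_\R\big((A^q-B^q)e^{\lambda\tau}\big)'d\tau=0 .
\]
Here we used that $A^q$ has equal limits at $0\pm$, and that $A-B=O(e^{-nm\tau})$ as $\tau\to\infty$. The two terms $[\![\sigma_\pm(\bar z)]\!]$ cancel by symmetry. For the remaining terms, divide $\pi_\pm(z)$ by $E-z$, and use $\pi_+(m)=0$ and $\pi_+(E)-\pi_-(-E)=-2(\lambda+m)E-2m\mu$. This gives
\begin{equation}\label{X}
X:=\sum_\pm\Big[\!\!\Big[\frac{(z-m)g_\pm(z)}{g_\pm(\bar z)}\Big]\!\!\Big]=\frac{(\lambda+2m)\Omega}\pi-(\lambda+m)\mathcal E-2m\mu B(0).
\end{equation}
The expression inside the brackets equals $(\bar z-m)e^{2i\theta_\pm}$, whose real part is $\frac{c\lambda}2\cos2\theta_\pm+\omega\sin2\theta_\pm$.

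Finally, $\mathcal L(z)=\log((m-z)g(z))$ is analytic in $|\Re z|\le\lambda/2$ and equals $(\mu-m)/z+O(|z|^{-2})$ at infinity. We have $\theta_+=\Im\mathcal L(\lambda/2+i\omega)$ and
\[
\theta_-=-\Im\mathcal L(-\lambda/2+i\omega)+\arctan\frac{\lambda/2+m}\omega-\arctan\frac{\lambda/2-m}\omega .
\]
By Cauchy's theorem, $[\![\mathcal L]\!]$ and $[\![z\mathcal L]\!]$ do not depend on $x$. Also $\omega\Im\mathcal L=-\Re((z-x)\mathcal L)$. So the terms with $\mathcal L$ contribute $\lambda\int\Re\mathcal L(i\omega)\,d\omega=\lambda(\Lambda+\pi m)$ to $Y:=\sum_\pm\int_{-\Omega}^\Omega\omega\theta_\pm\,d\omega$. The arctangents contribute $4m\Omega-\pi\lambda m$. Thus $Y=\lambda\Lambda+4m\Omega$.

Twice the right side of the asserted identity is the limit of $Y+c\lambda\Omega-\pi X$. By \eqref{Lam} and \eqref{X}, this equals $4\pi m\mu B(0)$.\qed

\subsection{Proof of Theorem \ref{main}}

For $\eps>0$, the substitution $G\mapsto\eps^{-2\Delta}G(\cdot/\eps)$ turns \eqref{SD} into
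\begin{equation}\label{SDe}
1/g(z)=\tilde\mu-\eta z-\sigma(z),\qquad\eta=\eps^{2\Delta},\quad\tilde\mu=\eps^{-c}\mu .
\end{equation}
The total mass is now $1/\eta$, and Theorem \ref{sumrule} holds with $\tilde\mu$ in place of $\mu$. We work in these variables. Our approximate solution is
\[
G_\eps=A_\eps+B_*,\qquad A_\eps(\tau)=A_*(\tau)\big(1+f(|\tau|/\eps)\big).
\]
Let $\sigma_\eps$ be the transform of $A_\eps^n-B_*^n$, and put $M_\eps=-\eta z-\sigma_\eps$. Define $R_\eps$ by $\hat R_\eps=1/M_\eps-\hat G_\eps$ on $i\R$.

\begin{lemma}\label{approx}
Let $z=x+i\omega$ with $|x|\le\frac23$, and let $\eps$ be small. For $|\omega|\le1$ we have $M_\eps-M_*=O(\eps^{3/4})$. For $\omega\ge1$,
\[
\frac{M_\eps(z)}{M_*(z)}=\frac1{1+k(\eps\omega)}\Big(1-\frac{ix\,w(\eps\omega)}\omega+O(\eps^{3/4}\omega^{-5/4})\Big).
\]
In particular $|M_\eps|\asymp\omega^c+\eta\omega$ there. Moreover $\|\jo^c\hat R_\eps\|_2\lesssim\eps^{3/4}$.
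\end{lemma}

\begin{proof}
Let $S$ range over a bounded set of Schwartz functions with $S(0)=1$. Suppose that $U(\omega)=\hat u(i\omega)$ satisfies $|\omega^jU^{(j)}|\le b|\omega|^{\gamma}$ for $j\le2$, with $\gamma>-1$. Taylor's formula inside the convolution gives
\begin{equation}\label{taylor}
\widehat{Su}(i\omega)=U(\omega)-iS'(0)U'(\omega)+O(b|\omega|^{\gamma-2}),\qquad|\omega|\ge1,
\end{equation}
and $\widehat{Su}(i\omega)=O(b)$ for $|\omega|\le1$.

The function $H=A_*/A_\infty$ is even and of Schwartz class, with $H(0)=1$. Let $A^\eps=\eps^{-2\Delta}A_0(\cdot/\eps)$, so that $A_\eps=HA^\eps$. Then $M_\eps-M_*$ is the transform of $H^nu$, where $u=\eta\delta'-(A^\eps)^n+A_\infty^n$. The uncoupled equation gives
\[
U(\omega)=-is_\infty(\omega)\big[(1+k(\eps\omega))^{-1}-1\big],\qquad\omega>0 .
\]
By Proposition \ref{single} and the bound $|\omega^ja^{(j)}|\lesssim a$, we may take $b\lesssim\eps^{3/4}$ and $\gamma=c+\frac34$. Apply \eqref{taylor} with $S=H^ne^{x\tau}$. The same formula for $u=-A_\infty^n$ gives $M_*=-is_\infty(1-ixc/\omega+O(\omega^{-2}))$. With \eqref{w}, this proves the assertions about $M_\eps$.

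Now take $S=H$, first with $u=A_\infty$ and then with $u=A^\eps-A_\infty$. We obtain $\hat G_\eps-g_*=O(\eps^{3/4})$ on $i[-1,1]$, and
\[
\hat G_\eps(i\omega)=g_*(i\omega)\big(1+k(\eps\omega)+O(\eps^{3/4}\omega^{-5/4})\big),\qquad\omega\ge1 .
\]
There $1+k(\eps\omega)\gtrsim\omega^{-1/2}$. Hence $\hat G_\eps M_\eps-1=O(\eps^{3/4}\jo^{-3/4})$ on $i\R$, which gives the bound on $R_\eps$.
\end{proof}

Let $\mathcal C_\eps$ be the set of measures of mass $1/\eta$ that vanish on $(-\Delta/2,\Delta/2)$. For $\rho\in\mathcal C_\eps$ put
\[
\phi=G-G_\eps,\qquad\psi=A^n+B^n-A_\eps^n-B_*^n,\qquad d^2=\int\phi\psi\,d\tau,
\]
and
\begin{equation}\label{M}
M(z)=\ell(\psi)-\eta z-\sigma(z)=M_\eps(z)+\ell(\psi)+\hat\psi(-z).
\end{equation}
The choice of $\ell(\psi)$ as the coupling is what removes the kernel of the linearised equation.

We collect some estimates, valid when $\eps$ and $d$ are small. We have $\psi_A=W_A\phi_A$ and $\psi_B=W_B\phi_B$, where $W_A\asymp A^{n-1}+A_\eps^{n-1}$ and $W_B\asymp B^{n-1}+B_*^{n-1}$ are difference quotients. So $\|\phi\|_q^q\lesssim d^2$. Since $A$ decreases on $(0,\infty)$, averaging over $(\tau/2,\tau)$ and $(\tau,2\tau)$ gives $A\lesssim\tau^{-2\Delta}$ on $(0,1]$ and $A\gtrsim\tau^{-2\Delta}$ on $[\eps,1]$. For $|\tau|\ge1$ we then have $|B|\le|A|\lesssim e^{-\Delta|\tau|/2}$. Consequently
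\[
W_A\lesssim|\tau|^{-2c}e^{-|\tau|/5},\qquad\|W_B\|_{1/c}\lesssim1,\qquad W_B\lesssim e^{-|\tau|/4}\ \text{ for }|\tau|\ge1 .
\]
The H\"older and Hausdorff--Young inequalities now give
\begin{equation}\label{basic}
\||\tau|^c\psi_A\|_2+\|\psi_B\|_{q'}+\|p\|_q+\|p\|_\infty+\|r/\omega\|_\infty+|\ell(\psi)|\lesssim d .
\end{equation}
Also $\Im\sigma(i\omega)\ge2A(1/\omega)^n/\omega$ for $\omega>0$, and $\eta\omega\ge\omega^c$ for $\omega\ge1/\eps$. Hence
\begin{equation}\label{Mlow}
|\Re M(i\omega)|\lesssim1,\qquad-\Im M(i\omega)\gtrsim\omega^c+\eta\omega,\qquad\omega\ge1 .
\end{equation}
The same bounds hold for $M_\eps$. Lastly, $|\psi|\lesssim e^{-3\Delta|\tau|/2}$ for $|\tau|\geq1$, so
\begin{equation}\label{conv}
M\to M_*\text{ locally uniformly in }|\Re z|<3\Delta/2\quad\text{as }\eps,d\to0 .
\end{equation}

\begin{lemma}\label{apriori}
There are $d_0,C>0$ with the following property. Let $\rho\in\mathcal C_\eps$ with $\eps,d\le d_0$, and let $\chi\in[0,1]$. If $\hat\phi=\chi(1/M-1/M_\eps)+\hat R$ on $i\R$, then $d\le C\tn R$.
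\end{lemma}

\begin{proof}
Otherwise there is a sequence with $\eps\to0$, $0<d\to0$ and $\tn R=o(d)$. Pair the relation with $\psi$ and write $\ell=\ell(\psi)$. By \eqref{M} and \eqref{basic},
\begin{equation}\label{energy}
d^2=\frac\chi{2\pi}\int\Re\frac{-(\ell+p-ir)(p-ir)}{MM_\eps}\,d\omega+O(d\tn R).
\end{equation}
By \eqref{Mlow}, $-1/(MM_\eps)$ has modulus $O(|\omega|^{-2c})$ and argument $O(|\omega|^{-c})$. For large $|\omega|$ the term in $r^2$ is thus negative and absorbs the cross terms. The integrand is then at most a constant times
\begin{equation}\label{tail}
|\omega|^{-2c}\big(p^2+|\ell p|+\ell^2|\omega|^{-2c}\big).
\end{equation}
By \eqref{basic} and H\"older's inequality, the integral of \eqref{tail} over $|\omega|>\Omega$ is $O(d^2\Omega^{-\Delta})$.

The pair $(W_A^{1/2}\phi_A,W_B^{1/2}\phi_B)/d$ has norm $1$ in $L^2$. Along a subsequence it converges weakly to some $(u_A,u_B)$, while $\chi$ converges and $G\to G_*$ almost everywhere. The bounds on $W_A$ and $W_B$ give $\tau W_A^{1/2}\to\tau V_A^{1/2}$ and $W_B^{1/2}\to V_B^{1/2}$ in $L^2$. Let $\psi_\infty=V_A^{1/2}u_A+V_B^{1/2}u_B$, which has norm at most $1$ in $\mathcal H$. Then $\hat\psi/d\to\hat\psi_\infty$ pointwise and locally boundedly on $i\R$, and $\ell/d\to\ell(\psi_\infty)$ by \eqref{basic}.

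Divide \eqref{energy} by $d^2$, pass to the limit on $|\omega|\le\Omega$ using \eqref{conv}, and let $\Omega\to\infty$. We get $1\le\chi(\mathcal K(\psi_\infty)-\ell(\psi_\infty)^2)$. This contradicts Proposition \ref{stable}.
\end{proof}

\begin{lemma}\label{value}
Suppose that $\rho\in\mathcal C_\eps$ solves \eqref{SDe} with $\tilde\mu=\ell(\psi)$, and that $\eps,d\to0$. Then the gap $m$ of $\rho$ tends to $\Delta$, $A\to A_*$ pointwise, $B\to B_*$ uniformly, and
\[
\tilde\mu\sim\frac{\alpha\,\eps}{\Delta B_*(0)} .
\]
\end{lemma}

\begin{proof}
Here $g=1/M$. Lemma \ref{apriori} with $\chi=1$ and $R=R_\eps$ gives $|\tilde\mu|\lesssim d\lesssim\eps^{3/4}$. The relation for $\hat\phi$, together with \eqref{hardy} and \eqref{Mlow}, gives $\|\phi\|_2\lesssim\eps^{3/4}$. By monotonicity $A\to A_*$ pointwise. By \eqref{conv} and Hurwitz's theorem, $m\to\Delta$.

We first pass to a wider strip. As $m\to\Delta$ and $(n-1)\Delta=c\ge\frac12$, for $|\tau|\ge1$ we have
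\[
|\psi|\lesssim|\phi|\,e^{-(1/2-o(1))|\tau|}\lesssim|\phi|^{9/10}e^{-(1/2+\Delta/10-o(1))|\tau|}.
\]
So $e^{(1/2+\Delta/20)|\tau|}\psi$ has norm $O(\eps^{2/3})$ in $L^2(|\tau|\ge1)$. On $|\tau|\le1$ use \eqref{hardy} and \eqref{basic}, noting that $\cosh(x\tau)\psi_A$ is odd and that $\sinh(x\tau)\psi_A$ has $L^2$ norm $O(d)$ there. Uniformly in $|x|\le\frac12+\frac\Delta{40}$, we find
\begin{equation}\label{strip}
\|\jo^{-c}\hat\psi(x+i\omega)\|_2\lesssim\eps^{2/3},
\end{equation}
and $M-M_*=O(\eps^{2/3})$ for bounded $\omega$. In particular $\lambda=qm=1+O(\eps^{2/3})$.

Now $\pm\theta_\pm(\omega)$ is the argument, at $z=\pm\lambda/2+i\omega$, of
\[
-(z\mp m)g_*(z)\cdot\frac{M_*(z)}{M_\eps(z)}\cdot\frac{M_\eps(z)}{M(z)} .
\]
A Pick function satisfies $|g'/g|\le1/\Im z$. So by \eqref{real} the first factor has argument $O(\eps^{2/3}\jo^{-1})$. The second factor is described by Lemma \ref{approx}. For the third, \eqref{M}, \eqref{strip} and $\int(\jo^c+\eta|\omega|)^{-2}d\omega\lesssim\log(1/\eps)$ show that $M/M_\eps-1$ has norm $O(\eps^{2/3})$ in $L^2(d\omega)$. Altogether,
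\begin{equation}\label{theta}
\|\theta_\pm-\theta_0\|_{L^2(0,\infty)}\lesssim\eps^{2/3},\qquad\theta_0(\omega)=\frac{w(\eps\omega)}{2\omega}\mathbf 1_{\{\omega\ge1\}} .
\end{equation}
By \eqref{w}, $\|\theta_0\|_2\lesssim\eps^{1/2}$ and $\|\theta_0\|_\infty\to0$.

We also need a pointwise bound. On $i\R$ we have
\[
\hat B=\frac{\Re M}{|M|^2},\qquad\Re M=\tilde\mu+\widehat{B^n}.
\]
So $|\hat B|\lesssim\jo^{-1}$, and $n$-fold convolution gives $|\widehat{B^n}|\lesssim\jo^{-1/2}$. As $|\tilde\mu|\lesssim\eta$, \eqref{Mlow} yields $\arg g(i\omega)=\pi/2+O(1/\omega)$ for $\omega\geq1$. The bound on $g'/g$ then gives $|\theta_\pm|\lesssim\jo^{-1}$. The same formulas show that $\hat B\to\hat B_*$ in $L^1(i\R)$: the term with $\tilde\mu$ has integral $O(\eps^{3/4}\log(1/\eps))$, and the other is dominated by a multiple of $\jo^{-3/2}$. Hence $B\to B_*$ uniformly.

Let $T(\theta)$ be the integrand of Theorem \ref{sumrule}. For $|\theta|\lesssim\jo^{-1}$ we have $|\partial_\theta T|\lesssim|\theta|$. By \eqref{theta}, replacing $\theta_\pm$ by $\theta_0$ changes each integral by $O(\eps^{7/6})$. Moreover
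\[
\int_0^\infty T(\theta_0)\,d\omega=\eps\int_0^\infty\Big(\frac{w^3}{12}+\frac{cw^2}8\Big)\frac{d\omega}{\omega^2}+o(\eps)=\pi\alpha\eps+o(\eps).
\]
Thus $2\pi m\tilde\mu B(0)\sim2\pi\alpha\eps$, as required.
\end{proof}

\emph{Part} (a). The function $G_\eps$ need not come from a positive measure, so we introduce a substitute that does. For $\tau>0$ let
\[
A^\circ(\tau)=e^{-\Delta\tau}A^\eps(1-e^{-\tau}),\qquad B^\circ(\tau)=e^{-\Delta\tau}A^\eps(1+e^{-\tau}).
\]
As $A^\eps$ is completely monotone, $A^\eps(1-x)=\sum_jc_jx^j$ with $c_j\ge0$. So this pair comes from $\rho^\circ=2\sum_jc_j\delta_{(-1)^j(\Delta+j)}\in\mathcal C_\eps$. That measure has finite second moment, because $\rho_0$ does. We have
\[
A^\circ-A_\eps=A_*\big[f((1-e^{-\tau})/\eps)-f(\tau/\eps)\big]=O(A_*\min(1,\tau)),\qquad B^\circ\lesssim B_* .
\]
By dominated convergence, $\tn{G^\circ-G_\eps}\to0$ and $d(\rho^\circ)\to0$ as $\eps\to0$.

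For $\rho\in\mathcal C_\eps$ the function $-M$ is Pick. So $1/M$ is the Stieltjes transform of a measure $\rho'$ of mass $1/\eta$ and second moment $\ell(\psi)^2\eta^{-3}+2^{1-n}\eta^{-n-2}$. By \eqref{conv}, after decreasing $d_0$, we have $\rho'\in\mathcal C_\eps$ whenever $\eps,d\le d_0$. Let $\chi(d)\in[0,1]$ be continuous, equal to $1$ for $d\le d_0/2$ and to $0$ for $d\ge d_0$.

Given a small $\mu>0$, define $\eps_\mu$ by $\alpha\eps_\mu^{1+c}=\Delta B_*(0)\mu$. Let $\Pi$ be the nearest point projection onto $I=[\eps_\mu/2,2\eps_\mu]$. For $\eps\in I$ and $\rho\in\mathcal C_\eps$ consider
\[
(\eta\rho,\eps)\longmapsto\Big(\eta\big(\chi\rho'+(1-\chi)\rho^\circ\big),\ \Pi\big(\eps+\mu-\eps^c\ell(\psi)\big)\Big).
\]
The first coordinate is a probability measure vanishing on $(-\Delta/2,\Delta/2)$. By dominated convergence $d$ and $\ell(\psi)$ are bounded and weakly continuous functions of $(\eta\rho,\eps)$, so the map is continuous. Its images have uniformly bounded second moments. By Schauder's theorem it has a fixed point.

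At the fixed point $d<d_0$, since otherwise $\rho=\rho^\circ$, for which $d$ is small. Lemma \ref{apriori} applies with $R=\chi R_\eps+(1-\chi)(G^\circ-G_\eps)$, and gives $d\to0$ as $\mu\to0$. Hence $\chi=1$, and $\rho$ solves \eqref{SDe} with $\tilde\mu=\ell(\psi)$. By Lemma \ref{value},
\[
\eps^c\tilde\mu\sim(\eps/\eps_\mu)^{1+c}\mu .
\]
A fixed point with $\eps=2\eps_\mu$ would need $\eps^c\tilde\mu\le\mu$, and one with $\eps=\eps_\mu/2$ would need $\eps^c\tilde\mu\ge\mu$. Both are impossible. So $\eps$ is interior to $I$ and $\eps^c\tilde\mu=\mu$. Undoing the scaling gives a solution of \eqref{SD} with $\lambda\sim\eps$. By Lemma \ref{value}, these solutions form a wormhole family.

\emph{Part} (b). Take any wormhole family and rescale it with $\eps=\lambda e^{-s}$, where $|s|\le\frac12$. The rescaled measure lies in $\mathcal C_\eps$. It obeys the scale invariant bounds \eqref{rough}, and $B$ is uniformly bounded. By dominated convergence, $g$ and $\sigma$ converge on $i\R$ to the functions belonging to $e^{2\Delta s}G_*(e^s\cdot)$. The product of these limits is $-1$, so $\tilde\mu\to0$. Likewise $\ell(\psi)$ converges to a limit of the form $s\,\ell(\psi_0)+o(s)$. By \eqref{ell0} and the intermediate value theorem, we may choose $s=s(\mu)\to0$ so that $\tilde\mu=\ell(\psi)$.

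With this choice $p\to0$ in $L^2$, and $p,r\to0$ locally uniformly. The bounds on $W_A$ and $W_B$ follow directly from \eqref{rough} and the boundedness of $B$, so \eqref{basic} holds with no assumption on $d$. Also $\Re M$ is bounded on $i\R$ and $|M|=1/|g|\gtrsim|\omega|^c$. Thus \eqref{energy} and \eqref{tail} apply, with $\chi=1$ and $R=R_\eps$. They give $d^2\le o(1)+O(d\eps^{3/4})$, so $d\to0$. Lemma \ref{value} now yields
\[
\mu=\eps^c\tilde\mu\sim\frac{\alpha\lambda^{2-2\Delta}}{\Delta B_*(0)} .
\]
Since $B_*(0)=2^{-2\Delta}\kappa$ and $m=\Delta\lambda$, this is (b).

\emph{Part} (c). Suppose that $\operatorname{supp}\rho$ meets $(-L,L)$ in a finite set, as it does for $L=m$. Then $\operatorname{supp}\nu$ meets $(-L-m,L+m)$ in a finite set. On this interval $1/g$ is meromorphic with finitely many poles, and its zeros interlace with them. So $\operatorname{supp}\rho$ is finite there too, and by induction it is discrete. For $\tau>0$, the functions $A\pm B$ are the Laplace transforms of the two halves of $\rho$. The vague convergence follows from the continuity theorem and the binomial expansions of $A_*\pm B_*$.\qed

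\end{document}
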